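\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{A Short Proof of the Coding Theorem for the Vector-valued
Witsenhausen Counterexample with Causal Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Treust and Oechtering gave a single-letter description of the power and
estimation costs that are achievable in the vector-valued Witsenhausen
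counterexample with a non-causal encoder and a causal decoder. We give a short,
self-contained proof of their theorem. The encoder samples the auxiliary random
variables exactly from shared Poisson processes. As a result, the proof uses no
typical sets, coding rates or binning, and it has one error event per block.
A virtual state replaces the initial transmission phase. We complete the known
converse by showing that the single-letter region is closed, so that the theorem
holds with exact equality in both costs.
\end{abstract}

\section{Introduction}

When decision makers share an objective but not their observations, the action
of one of them both moves the state and informs the others. Witsenhausen
\cite{W68} showed that this can make affine strategies suboptimal, even with
linear dynamics, quadratic costs and Gaussian noise. Grover and Sahai
\cite{GS10} studied a vector-valued version of his example, in which both
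decision makers observe whole sequences and can use block codes.

If the second decision maker must act causally, the relevant tool is
coordination coding. Gossner, Hern\'andez and Neyman \cite{GHN06} let an informed
player use the actions of one block to tell an uninformed player what to do in
the next. This idea was developed further by Cuff and Zhao \cite{CZ11}. For noisy
state-dependent channels with finite alphabets, the optimal information
constraint was found by Larrousse, Lasaulce and Wigger \cite{LLW15} and by
Le Treust \cite{LT17}.

In \cite{LO22}, Le Treust and Oechtering carried this characterization over to
the Gaussian Witsenhausen problem. The case of a causal encoder was later treated
in \cite{ZOL24}. Most of the proof in \cite{LO22} deals with continuous alphabets
and unbounded costs. It uses an enlarged notion of weak typicality with its own
covering lemma, a dirty-paper code to start the transmission, and an extension
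of Wyner's distortion analysis \cite{W78}. We know of no other proof of the
Gaussian theorem.

An alternative to typicality is the Poisson functional representation of Li and
El Gamal \cite{LE18}, together with the Poisson matching lemma of Li and
Anantharam \cite{LA21}. The latter paper gives short proofs for channels with
state and for joint source-channel coding. In the source-channel proof, a channel
input and a source reconstruction are selected as one point of a Poisson process.
Liu and Li \cite{LL24} extended the method to acyclic networks with finite
alphabets, including coordination in total variation.

In this work, we prove the coding theorem of \cite{LO22} by chaining such
selections from block to block. The block-Markov structure comes from the
coordination literature, and the selection rule and its error bound come from
\cite{LE18,LA21}. We add two observations. First, the chain can be arranged so
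that the interim state has exactly the target distribution, whether or not
decoding succeeds. This reduces the cost analysis to a few lines. Second, the
chain can be started without communication, because the encoder can replace the
first block of states by a simulated one at a finite price. We also prove that
the single-letter region is closed, which the exact form of the theorem requires.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:result} states the
theorem and compares the two proofs, and Section~\ref{sec:conclusion} concludes.
The complete proof is in Appendix~\ref{app:proof}.

\section{System Model}\label{sec:model}

We follow the notation of \cite{LO22}. We write
$Y_1^t=(Y_{1,1},\dots,Y_{1,t})$ and $X_{0,t+1}^n=(X_{0,t+1},\dots,X_{0,n})$.
Logarithms are natural, $h$ is differential entropy and $D$ is relative entropy.

Fix $Q,N>0$. The states $X_{0,t}\sim\mc N(0,Q)$ and the noises
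$Z_{1,t}\sim\mc N(0,N)$ are all independent. A real input $U_{1,t}$ produces the
interim state and the observation
\begin{align}
X_{1,t}=X_{0,t}+U_{1,t},\qquad Y_{1,t}=X_{1,t}+Z_{1,t}.\label{eq:channel}
\end{align}
Let $\PP_{X_0}=\mc N(0,Q)$, and let $\PP_{X_1Y_1|X_0U_1}$ be the kernel given by
\eqref{eq:channel}.

\begin{definition}
A control design of length $n$ consists of an encoder, which draws $U_1^n$ from a
kernel $f(\cdot|X_0^n)$, and a causal decoder, which draws $U_{2,t}\in\R$ from a
kernel $g_t(\cdot|Y_1^t)$ for $t=1,\dots,n$. These draws use independent private
randomness.
\end{definition}

\begin{definition}
The costs of a design are $\E[c_{\mathsf p}]$ and $\E[c_{\mathsf s}]$, where
\begin{align}
c_{\mathsf p}=\frac1n\sum_{t=1}^nU_{1,t}^2,\qquad
c_{\mathsf s}=\frac1n\sum_{t=1}^n(X_{1,t}-U_{2,t})^2.
\end{align}
A pair $(P,S)\in\R^2$ is achievable if, for every $\varepsilon>0$ and all
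sufficiently large $n$, some design of length $n$ satisfies
\begin{align}
\big|P-\E[c_{\mathsf p}]\big|+\big|S-\E[c_{\mathsf s}]\big|\le\varepsilon.
\label{eq:achievable}
\end{align}
\end{definition}

\section{Coding Result}\label{sec:result}

\begin{theorem}[Le Treust and Oechtering \cite{LO22}]\label{thm:main}
A pair $(P,S)\in\R^2$ is achievable if and only if some distribution of the form
\begin{align}
\QQ=\PP_{X_0}\,\QQ_{U_1W_1W_2|X_0}\,\PP_{X_1Y_1|X_0U_1}\,\QQ_{U_2|W_2Y_1}
\label{eq:law}
\end{align}
satisfies
\begin{align}
&\Delta:=I(W_1;Y_1|W_2)-I(W_1,W_2;X_0)\ge0,\label{eq:IC}\\
&P=\E\big[U_1^2\big],\qquad S=\E\big[(X_1-U_2)^2\big].\label{eq:costs}
\end{align}
\end{theorem}

We call a distribution \emph{admissible} if it has the form \eqref{eq:law} and
finite costs \eqref{eq:costs}. We write $\mc R$ for the set of cost pairs of
admissible distributions with $\Delta\ge0$.

\begin{remark}
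We allow $W_1$ and $W_2$ to take values in any standard Borel spaces, which
includes the discrete and continuous variables of \cite{LO22}. By
Lemma~\ref{lem:uniform}, they can always be chosen independent and uniform on
$[0,1]$. Hence all these conventions give the same region $\mc R$.
\end{remark}

\begin{remark}\label{rem:finite}
The form \eqref{eq:law} means that $Z_1$ is independent of $(X_0,U_1,W_1,W_2)$
and that $U_2$ is drawn from $(W_2,Y_1)$ alone. For an admissible distribution,
\begin{align}
I(W_1;Y_1|W_2)\le I(W_1,W_2;Y_1)\le I(X_1;Y_1)
\le\tfrac12\log\big(1+\E[X_1^2]/N\big)<\infty.
\end{align}
Thus $\Delta$ is well defined, and both of its terms are finite when $\Delta\ge0$.
\end{remark}

\subsection*{Discussion}

In each block, the encoder selects one point of a shared Poisson process. The
point carries the $W_1$-sequence of the current block and the $W_2$-sequence of
the next block. The decoder looks for the same point using its observations. It
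succeeds because the logarithm of one likelihood ratio grows at rate $\Delta$.
The proof differs from that of \cite[App.~A]{LO22} as follows.
\begin{itemize}
\item The typical sets, the two coding rates, and the covering and packing bounds
are replaced by Lemma~\ref{lem:matching} and the law of large numbers. There is
no encoding error.
\item The initial dirty-paper code is replaced by the shift \eqref{eq:input}.
\item The power test at the encoder and the extension of Wyner's argument are
replaced by one use of the Cauchy--Schwarz inequality.
\item The converse uses the same auxiliary random variables as \cite{LO22}. The
argument there gives, for each $\varepsilon$, a distribution whose costs are
within $\varepsilon$ of $(P,S)$. This places $(P,S)$ in the closure of $\mc R$.
We add a proof that $\mc R$ is closed. A reader content with the closure can skip
that step.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}

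With exact sampling, the achievability part of Theorem~\ref{thm:main} needs only
one likelihood-ratio bound and the law of large numbers. Since $\mc R$ is closed,
the smallest estimation cost at each power $P\ge0$ is attained by some pair of
auxiliary random variables. The proof does not identify that pair.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\subsection{Preliminaries}

Besides the elementary properties of mutual information, we use three textbook
facts.
\begin{itemize}
\item \emph{Randomization} \cite[Lemma~3.22]{K02}. A kernel into a standard Borel
space can be realized as a measurable function of its argument and of an
independent uniform variable on $[0,1]$.
\item \emph{Mecke equation} \cite[Ch.~4]{LP17}. If $\Pi$ is a unit-rate Poisson
process on a Borel subset of a Euclidean space and $H\ge0$ is measurable, then
$\E\sum_{z\in\Pi}H(z,\Pi\setminus\{z\})=\int\E[H(z,\Pi)]\,dz$.
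\item \emph{Weak convergence} \cite[Lemma~1.4.3 and App.~A]{DE97}. On a Polish
space, a tight family of distributions is relatively compact. Relative entropy is
jointly lower semicontinuous. The expectation of a continuous function that is
bounded below is also lower semicontinuous.
\end{itemize}

\begin{lemma}\label{lem:uniform}
For every admissible distribution there is another one, with the same costs and
the same $\Delta$, in which $W_1$ and $W_2$ are independent and uniform on $[0,1]$.
\end{lemma}

\begin{proof}
Write $W_2=F_2(\xi_2)$ and $W_1=F_1(\xi_1,W_2)$ with $\xi_1,\xi_2$ independent and
uniform. Draw the other variables from $(W_1,W_2)$ as under $\QQ$. Then
$(\xi_1,\xi_2)-(W_1,W_2)-(X_0,Y_1)$ and $\xi_2-W_2-Y_1$ are Markov chains, and in
each the middle term is a function of the first. Replacing $(W_1,W_2)$ by
$(\xi_1,\xi_2)$ therefore changes no term of
\begin{align*}
\Delta=I(W_1,W_2;Y_1)-I(W_2;Y_1)-I(W_1,W_2;X_0).
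\end{align*}
It also preserves the costs and the form \eqref{eq:law}.
\end{proof}

Let $\Pi=\{(A_i,\tau_i)\}$ be a unit-rate Poisson process on
$[0,1]^d\times(0,\infty)$. For a probability density $p$ on $[0,1]^d$, let
$\Pi[p]$ be the $A_i$ that minimizes $\tau_i/p(A_i)$. Set $\Pi[p]=0$ if there is
no unique minimizer. The next lemma is due to \cite{LE18,LA21}, and we include
its proof.

\begin{lemma}[Poisson matching]\label{lem:matching}
The variable $\Pi[p]$ has density $p$. For any probability density $r$ on
$[0,1]^d$ and $p$-almost every $a$,
\begin{align}
\Prob\big\{\Pi[r]\ne\Pi[p]\;\big|\;\Pi[p]=a\big\}\le\frac{p(a)}{p(a)+r(a)}.
\end{align}
\end{lemma}

\begin{proof}
A point $(a,\tau)$ with $p(a)r(a)>0$ is the unique minimizer for both $p$ and $r$
exactly when no other point $(a',\tau')$ satisfies
$\tau'\le\tau\max\{p(a')/p(a),\,r(a')/r(a)\}$. This region has volume
$\tau m(a)$, where
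\begin{align*}
m(a)=\int\max\Big\{\frac{p(a')}{p(a)},\frac{r(a')}{r(a)}\Big\}\,da'
\le\frac1{p(a)}+\frac1{r(a)}.
\end{align*}
By the Mecke equation, a common minimizer occurs at $a$ with density
$\int_0^\infty e^{-\tau m(a)}d\tau=1/m(a)$. For $r=p$ this equals $p(a)$, which
proves the first claim. In general it is at least
$p(a)\cdot r(a)/(p(a)+r(a))$, which proves the second. The bound is trivial where
$r(a)=0$.
\end{proof}

\subsection{Achievability Proof}

\emph{Reductions:} Let $\QQ$ be admissible with $\Delta\ge0$ and costs $(P,S)$.
The set of achievable pairs is closed by definition, so we may perturb the costs
by an arbitrarily small amount. We make three reductions, in this order.
\begin{enumerate}
\item We may assume $\Delta>0$. Toss a coin independent of $X_0$ and append the
outcome to $W_2$. With a small probability $\theta$, replace $\QQ$ by the
distribution in which $W_1\sim\mc N(0,1)$ is independent of $X_0$,
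$U_1=W_1-X_0$ and $W_2=U_2=0$. This distribution has finite costs and
$\Delta=\frac12\log(1+1/N)>0$. The costs and $\Delta$ of the mixture are affine
in $\theta$.
\item We may assume $|U_2|\le K$ for a constant $K$, by clipping $U_2$ and using
dominated convergence.
\item We may assume that $W_1,W_2$ are independent and uniform on $[0,1]$, by
Lemma~\ref{lem:uniform}.
\end{enumerate}
The mutual informations in Remark~\ref{rem:finite} and in \eqref{eq:IC} are
finite. Hence $W_1$ and $W_2$ have conditional densities $q$ on $[0,1]$ whose
logarithms are integrable, with
\begin{align}
\E\log q(W_1|W_2,Y_1)&=I(W_1;Y_1|W_2),\nonumber\\
\E\log q(W_1|X_0,W_2)&=I(W_1;X_0|W_2),\label{eq:means}\\
\E\log q(W_2|X_0)&=I(W_2;X_0).\nonumber
\end{align}
We choose versions that are probability densities for every value of the
condition.

Fix a number of blocks $B$ and put $k=\lceil n/B\rceil$. A bold letter such as
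$\bX_0(b)$ denotes the $b$-th block of $k$ symbols. Kernels and densities act on
blocks as $k$-fold products. The encoder extends $X_0^n$ to $B+1$ blocks with
private independent $\mc N(0,Q)$ samples. We describe $Bk\ge n$ steps and keep the
first $n$, which is legitimate because the decoder is causal.

\emph{Random codebook:} Both parties know a uniform vector $\bW_2(1)\in[0,1]^k$
and unit-rate Poisson processes $\Pi_1,\dots,\Pi_B$ on
$[0,1]^{2k}\times(0,\infty)$. These are independent of each other, of the states
and of the noises.

\emph{Encoding:} The encoder draws a virtual state $\tilde\bX_0(1)$ from
$\QQ_{X_0|W_2}(\cdot|\bW_2(1))$. For $b\ge2$ it sets $\tilde\bX_0(b)=\bX_0(b)$.
For $b=1,\dots,B$ it selects
\begin{align}
\big(\bW_1(b),\bW_2(b+1)\big)=\Pi_b[p_b],\qquad
p_b(\bw,\bw')=q\big(\bw\,|\,\tilde\bX_0(b),\bW_2(b)\big)\,
q\big(\bw'\,|\,\tilde\bX_0(b+1)\big).\label{eq:select}
\end{align}
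It then draws $\tilde\bU_1(b)$ from
$\QQ_{U_1|X_0W_1W_2}(\cdot|\tilde\bX_0(b),\bW_1(b),\bW_2(b))$ and applies
\begin{align}
\bU_1(b)=\tilde\bU_1(b)+\tilde\bX_0(b)-\bX_0(b).\label{eq:input}
\end{align}
Thus $\bX_1(b)=\tilde\bX_0(b)+\tilde\bU_1(b)$ in every block, and
$\bU_1(b)=\tilde\bU_1(b)$ for $b\ge2$.

\emph{Decoding:} The decoder starts with $\hat\bW_2(1)=\bW_2(1)$. At each time $t$
of block $b$, it draws $U_{2,t}$ from
$\QQ_{U_2|W_2Y_1}(\cdot|\hat W_{2,t},Y_{1,t})$. At the end of the block, it takes
$\hat\bW_2(b+1)$ to be the second half of $\Pi_b[\hat r_b]$, where
\begin{align}
\hat r_b(\bw,\bw')=q\big(\bw\,|\,\hat\bW_2(b),\bY_1(b)\big).\label{eq:decode}
\end{align}
This rule is causal. For the analysis, let $r_b$ and $\tilde U_{2,t}$ be what
$\hat r_b$ and $U_{2,t}$ become when $\hat W_2$ is replaced by $W_2$ and the same
private randomness is used.

\emph{Induced distribution:} The process $\Pi_b$ is independent of the virtual
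states, of $\bW_2(1)$ and of the earlier selections. Given all of these, the
selection \eqref{eq:select} has density $p_b$ by Lemma~\ref{lem:matching}.
Multiplying over $b$, the virtual states and the auxiliary sequences have the
joint distribution
\begin{align}
\prod_{b=1}^{B+1}\QQ_{\tilde\bX_0(b)\bW_2(b)}\;
\prod_{b=1}^{B}\QQ_{\bW_1(b)|\tilde\bX_0(b)\bW_2(b)},\label{eq:product}
\end{align}
where the factors are the $k$-fold products of $\QQ_{X_0W_2}$ and
$\QQ_{W_1|X_0W_2}$. The remaining variables are drawn symbol by symbol from the
kernels of $\QQ$. Therefore
\begin{align}
(\tilde X_{0,t},\tilde U_{1,t},W_{1,t},W_{2,t},X_{1,t},Y_{1,t},\tilde U_{2,t}),
\quad t\le Bk,\quad\text{are i.i.d. with distribution }\QQ.\label{eq:iid}
\end{align}

\emph{Error analysis:} Let $\mc E_b=\{\Pi_b[r_b]\ne\Pi_b[p_b]\}$ and
$\mc E=\bigcup_{b\le B}\mc E_b$. Outside $\mc E$, induction on $b$ gives
$\hat\bW_2(b)=\bW_2(b)$, and so $U_2^n=\tilde U_2^n$.

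Condition on $(\tilde\bX_0(b),\bW_2(b),\tilde\bX_0(b+1))$. This triple determines
$p_b$ and is independent of $\Pi_b$. Given also $\Pi_b[p_b]$, the observation
$\bY_1(b)$ is independent of $\Pi_b$ and has a Lebesgue density. We may thus apply
Lemma~\ref{lem:matching} to $(p_b,r_b)$ for each fixed value of $\bY_1(b)$ and
integrate. This gives
\begin{align}
\Prob\{\mc E_b\}\le\E\Big[\frac1{1+e^{L_b}}\Big],\qquad
L_b=\log\frac{q\big(\bW_1(b)\,|\,\bW_2(b),\bY_1(b)\big)}
{q\big(\bW_1(b)\,|\,\tilde\bX_0(b),\bW_2(b)\big)\,
q\big(\bW_2(b+1)\,|\,\tilde\bX_0(b+1)\big)}.
\end{align}
By \eqref{eq:product} and \eqref{eq:iid}, the logarithm of each of the three
factors is a sum of $k$ i.i.d. terms, with the means \eqref{eq:means}. Hence
$L_b/k\to\Delta>0$ in probability. For fixed $B$, bounded convergence and the
union bound give $\Prob\{\mc E\}\to0$ as $n\to\infty$.

\emph{Witsenhausen cost analysis:} Define $\tilde c_{\mathsf p}$ and
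$\tilde c_{\mathsf s}$ like $c_{\mathsf p}$ and $c_{\mathsf s}$, with
$(\tilde U_1,\tilde U_2)$ in place of $(U_1,U_2)$. By \eqref{eq:iid} and the law
of large numbers, they converge in $L^1$ to $P$ and $S$.

The inputs $U_{1,t}$ and $\tilde U_{1,t}$ differ only in the first block, where
$\E[U_{1,t}^2]\le3(P+2Q)$ by \eqref{eq:input}. The outputs $U_{2,t}$ and
$\tilde U_{2,t}$ differ only on $\mc E$. Both lie in $[-K,K]$, so their squared
errors differ by at most $4K(|X_{1,t}|+K)$. Using \eqref{eq:iid} and the
Cauchy--Schwarz inequality, we get
\begin{align}
\E|c_{\mathsf p}-\tilde c_{\mathsf p}|\le(4P+6Q)\frac kn,\qquad
\E|c_{\mathsf s}-\tilde c_{\mathsf s}|
\le4K\sqrt{\E_{\QQ}\big[(|X_1|+K)^2\big]\,\Prob\{\mc E\}}.
\end{align}
Consequently,
\begin{align}
\limsup_{n\to\infty}\,\E\big[|c_{\mathsf p}-P|+|c_{\mathsf s}-S|\big]
\le\frac{4P+6Q}{B}.
\end{align}
Choose $B$ so that the right-hand side is below $\varepsilon$. For every large
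$n$, some realization of the codebook makes the conditional expectation of
$|c_{\mathsf p}-P|+|c_{\mathsf s}-S|$ at most $\varepsilon$. Fixing that
realization gives a control design that satisfies \eqref{eq:achievable}.
\hfill$\square$

\subsection{Converse Proof}

We show that the costs of every design lie in $\mc R$ when they are finite, and
that $\mc R$ is closed. By \eqref{eq:achievable}, every achievable pair then lies
in $\mc R$.

\emph{Single-letterization:} This step follows \cite{LO22} and rests on the
Csisz\'ar sum identity \cite[Ch.~2]{EK11}. Take a design with finite costs, and
put $a_t=I(X_{0,t+1}^n;Y_1^t)$, so that $a_0=a_n=0$. The chain rule and the
independence of the states give
\begin{align*}
a_t&=I(X_{0,t+1}^n;Y_1^{t-1})+I(X_{0,t+1}^n;Y_{1,t}|Y_1^{t-1}),\\
a_{t-1}&=I(X_{0,t+1}^n;Y_1^{t-1})+I(X_{0,t+1}^n,Y_1^{t-1};X_{0,t}).
\end{align*}
All terms are finite, since $a_t\le I(X_1^n;Y_1^n)<\infty$. Let $T$ be uniform on
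$\{1,\dots,n\}$ and independent of everything else. Set
\begin{align}
W_1=X_{0,T+1}^n,\qquad W_2=(T,Y_1^{T-1}),
\end{align}
and evaluate the other variables at time $T$. Then $Z_{1,T}$ is independent of
$(X_{0,T},U_{1,T},W_1,W_2)$, and $U_{2,T}$ is drawn from $(W_2,Y_{1,T})$. The
resulting distribution is admissible and has the same costs as the design. Since
$T$ is independent of $X_{0,T}$, it satisfies
$\Delta=\frac1n\sum_{t=1}^n(a_t-a_{t-1})=0$.

\emph{Closedness:} Let $(P_j,S_j)\in\mc R$ converge to $(P,S)$. We replace the
auxiliary variables by posterior distributions, as in the usual proofs of
cardinality bounds \cite[App.~C]{EK11}, and pass to a weak limit. Geng and Nair
\cite{GN12} use weak compactness in a similar way for Gaussian broadcast channels.

Let $\mc M$ be the Polish space of probability measures on $\R$ with the weak
topology, and let $\phi$ be the density of $\mc N(0,N)$. For $\nu\in\mc M$ put
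\begin{align}
\psi_\nu(y)=\int\phi(y-x)\,\nu(dx),\qquad
e_\nu(y)=\frac1{\psi_\nu(y)}\int x\,\phi(y-x)\,\nu(dx).
\end{align}
Then $0<\psi_\nu\le\phi(0)$. Both integrands are bounded and continuous in $x$,
and they vary continuously with $y$ in the supremum norm. Hence $\psi_\nu(y)$ and
$e_\nu(y)$ are jointly continuous in $(\nu,y)$.

Take a distribution with $\Delta\ge0$ and costs $(P_j,S_j)$. Let
$V_1,V_2\in\mc M$ be the conditional distributions of $X_1$ given $(W_1,W_2)$ and
given $W_2$, respectively. Then $\psi_{V_1}$ is the conditional density of $Y_1$
given $(W_1,W_2)$, and $e_{V_2}(Y_1)=\E[X_1|W_2,Y_1]$. By data processing and the
optimality of the conditional mean,
\begin{gather}
I(V_1,V_2;X_0)-h(Y_1|V_2)+\E\big[-\log\psi_{V_1}(Y_1)\big]\le-\Delta\le0,
\label{eq:limIC}\\
\E\big[U_1^2\big]\le P_j,\qquad
\E\big[(X_1-e_{V_2}(Y_1))^2\big]\le S_j.\label{eq:limcost}
\end{gather}

For $i=1,2$, the quantity $\E\int x^2\,V_i(dx)=\E[X_1^2]$ is bounded in $j$, and
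the sets $\{\nu:\int x^2\,\nu(dx)\le C\}$ are compact in $\mc M$. By Markov's
inequality, the distributions of $(X_0,U_1,Z_1,V_1,V_2)$ are tight. We pass to a
weakly convergent subsequence. In the limit, $X_0$ and $Z_1$ keep their Gaussian
distributions, and $Z_1$ is still independent of $(X_0,U_1,V_1,V_2)$.

Each of the five terms on the left of \eqref{eq:limIC} and \eqref{eq:limcost} is
bounded below and lower semicontinuous along this subsequence:
\begin{itemize}
\item The three expectations have continuous integrands that are bounded below.
\item The mutual information is the relative entropy between a joint distribution
and the product of its marginals.
\item If $\Lambda$ has density $\frac12e^{-|y|}$, then
$-h(Y_1|V_2)=D(\QQ_{V_2Y_1}\|\QQ_{V_2}\otimes\Lambda)-\E|Y_1|-\log2$. Here
$\E|Y_1|$ converges, because $\E[Y_1^2]$ is bounded.
\end{itemize}
So in the limit the left side of \eqref{eq:limIC} is at most $0$, and
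\eqref{eq:limcost} holds with $(P,S)$. Moreover, every $\psi_\nu$ is a probability
density, so Gibbs' inequality gives
$h(Y_1|V_1,V_2)\le\E[-\log\psi_{V_1}(Y_1)]$. The limit, with
$(W_1,W_2)=(V_1,V_2)$ and $U_2=e_{V_2}(Y_1)$, is therefore admissible, has
$\Delta\ge0$, and has costs $P'\le P$ and $S'\le S$.

It remains to raise the costs to $(P,S)$. Let $G\sim\mc N(0,P-P')$ and
$G'\sim\mc N(0,S-S')$ be independent of each other and of everything else. Replace
$(U_1,W_2,U_2)$ by
\begin{align}
\big(U_1+G,\;(W_2,G),\;U_2+G+G'\big).
\end{align}
The new observation is $Y_1+G$, and $G$ is part of the new $W_2$. Hence the form
\eqref{eq:law} and the value of $\Delta$ are unchanged. The new estimation error
is $X_1-U_2-G'$, so the costs are exactly $(P,S)$. Thus $(P,S)\in\mc R$, which
completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\end{document}
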